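\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\MM}{\mathbb M}
\newcommand{\TT}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\kk}{\mathbf k}
\newcommand{\ZZ}{\mathsf Z}
\newcommand{\sT}{\mathsf T}
\newcommand{\sR}{\mathsf R}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pdeg}{pdeg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\tch}{\widetilde{\ch}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{cor}{Corollary}

\title{Descendents on local orbicurves: Rationality and its failure}
\author{Claude}
\date{Autonomous unpublished manuscript}

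\begin{document}

\begin{abstract}
We consider stable pairs on the total space of a rank 2 bundle over a
Deligne--Mumford curve. If the generic stabilizer acts on the fiber with
determinant 1, all equivariant descendent partition functions are shown
to be rational in their several variables, with explicit denominators
and a functional equation. The hypothesis is sharp: every finite subgroup of
$GL_2$ not contained in $SL_2$ gives an irrational series. We also find a
projective toric Fano orbifold whose partition function is irrational
even without insertions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Descendents}
Let $X$ be a nonsingular 3-dimensional Deligne--Mumford stack over $\C$.
A stable pair on $X$ is a pure 1-dimensional sheaf $F$ with proper
support together with a section which generates $F$ away from finitely many
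points \cite{PT}. For projective $X$, the pairs with $F$ of numerical
class $\alpha$ form a projective scheme $P_\alpha$ with a virtual class
\cite{Lin}.

After derived pull-back to the inertia stack $IX$, the universal sheaf
$\FF$ splits into eigencomplexes $\FF_\lambda$. Set
$\tch(\FF)=\sum_\lambda\lambda\ch(\FF_\lambda)$. The {\em descendents}
are the classes
$$\ch_k(\gamma)=\int_{IX}\tch_k(\FF)\cdot\gamma\ \in H^*(P_\alpha,\C),
\qquad \gamma\in H^*(IX,\C).$$
When $X$ is a variety, $\ch_{2+i}(\gamma)$ is the usual $\tau_i(\gamma)$.
A {\em curve class} $\beta$ is a numerical class modulo the lattice $\mathsf N_0$
spanned by 0-dimensional sheaves. For a polynomial $\tau$ in the
descendents, let
$$\ZZ_\beta(\tau)=\sum_{\alpha\in\beta}q^\alpha\int_{[P_\alpha]^{vir}}\tau .$$
The number of variables is the rank of $\mathsf N_0$. We call
$\ZZ_\beta(\tau)$ {\em rational} if it becomes a finite sum after
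multiplication by a nonzero Laurent polynomial in these variables.

For varieties, rationality was conjectured by Pandharipande and Thomas
\cite{PT2}. Pandharipande and Pixton proved it for local curves
\cite{PP} and for toric 3-folds \cite{PP2}. Schimpf \cite{Sch} later
obtained the functional equation and the restriction on the poles for
all descendents on absolute local curves. Sufficiently positive classes
on projective 3-folds are treated by Anderson and Joyce \cite{AJ}.
For orbifolds, Beentjes, Calabrese, and Rennemo \cite{BCR} proved
rationality in the Calabi--Yau case without insertions. The question
with descendents is raised in \cite{Lin}.

Our main result extends the rationality theorem for absolute local curves
\cite[Theorem 1]{PP} to Deligne--Mumford curves, and determines exactly
which generic stabilizers can be allowed.

\subsection{Local orbicurves}
Let $\cC$ be a nonsingular, proper, connected Deligne--Mumford curve. A
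{\em local orbicurve} is the total space $X$ of a rank 2 bundle $N$ on
$\cC$. No splitting of $N$ is required. Let $T$ be any torus of
automorphisms of $N$ containing the scalars. Integrals are defined by
$T$-equivariant residues, and take values in the fraction field $\kk$ of
$H^*_T(\bullet,\C)$.

Fix a general point $p\in\cC$. Its stabilizer $\Gamma$ is the generic
stabilizer of $\cC$. The push-forward of $F$ to $\cC$ is a vector bundle
$E$, and we identify the curve class $\beta$ with the representation
$E_p$ of $\Gamma$. Any representation $\nu$ of $\Gamma$ defines a
skyscraper sheaf at $p$, whose class we denote by
$\delta(\nu)\in\mathsf N_0$. For $\nu\subset\beta$, let
$$\epsilon(\nu)=(-1)^{\dim\nu^\Gamma+\dim\Hom_\Gamma(\beta/\nu,\,\nu\otimes N_p)} .$$

\begin{thm}\label{rat}
Suppose $\Gamma$ acts trivially on $\det N_p$. Then every
$\ZZ_\beta(\tau)$ is rational, with denominator a product of factors
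$$1-\epsilon(\nu)\,q^{\delta(\nu)},\qquad 0\neq\nu\subset\beta .$$
\end{thm}

The genus is arbitrary, and insertions of odd degree and from twisted
sectors are included. Nothing is assumed at the finitely many points
with larger stabilizer, so the coarse space of $X$ need not be Gorenstein.
If $\Gamma$ is trivial, $\beta$ has rank $d$, and $q$ is the variable of an
ordinary point, the factors are $1-(-q)^r$ for $1\le r\le d$. The
dependence on all the other variables is then Laurent polynomial.

\subsection{Functional equation}
Let $\alpha\mapsto\alpha^\vee$ be the involution induced by the derived
dual. On bundles, it is $E\mapsto E^*\otimes\det N$. Let $\iota$ be the
inversion of $IX$, and define a ring involution on descendents by
$$\ch_k(\gamma)^\vee=(-1)^k\ch_k(\iota^*\gamma).$$

\begin{thm}\label{fe}
Under the hypothesis of Theorem \ref{rat},
$$\ZZ_\beta(\tau)\big|_{q^\alpha\mapsto q^{\alpha^\vee}}=\ZZ_{\beta^*}(\tau^\vee)$$
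as rational functions.
\end{thm}

For an ordinary curve, Theorems \ref{rat} and \ref{fe} recover
\cite[Theorem 1]{PP} and the results of \cite{Sch} mentioned above.

\subsection{Irrationality}
The condition on the determinant cannot be weakened.

\begin{thm}\label{sharp}
Let $\Gamma\subset GL_2(\C)$ be a finite subgroup not contained in
$SL_2(\C)$. Then $\PP^1\times[\C^2/\Gamma]$, with the scaling action of
$\C^*$, has an irrational descendent partition function.
\end{thm}

\begin{cor}
Let $\Gamma\subset GL_2(\C)$ be finite. The descendent theories of all
local orbicurves with general fiber $[\C^2/\Gamma]$ are rational if and
only if $\Gamma\subset SL_2(\C)$.
\end{cor}

The failure also occurs in compact, non-equivariant geometries. Let
$\mu_5$ act on the homogeneous coordinates of $\PP^2$ with weights
$0,1,3$.

\begin{thm}\label{proj}
The projective toric Fano orbifold $\PP^1\times[\PP^2/\mu_5]$ has a curve
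class $\beta$ for which the non-equivariant series $\ZZ_\beta(1)$ is
irrational.
\end{thm}

So the rationality conjecture of \cite{PT2} does not extend to
all projective orbifolds, and the Calabi--Yau hypothesis of \cite{BCR}
cannot simply be dropped.

\subsection{Plan of the paper}
In Section \ref{s1}, stable pairs are written as ADHM data on $\cC$,
following Diaconescu \cite{Dia}. Theorems \ref{rat} and \ref{fe} are
proven by varying a stability parameter. For Calabi--Yau geometries,
the strategy goes back to \cite{Toda,Br}. It was applied to ADHM data in
\cite{CDP}, and our summation over chains of walls in Section \ref{s4}
follows \cite{BCR}.

Two difficulties arise: strictly semistable sheaves appear on the walls,
and the intermediate moduli spaces have higher obstructions. In Section
\ref{s2}, we remove the first by a flag in the single fiber $E_p$. This
is a variant of the flags used by Mochizuki \cite{Moc} and Joyce
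\cite{Joy}, with the advantage that it is unchanged by twisting $E$. The
second is removed by adding a field dual to the higher obstructions, in
the spirit of \cite{CL}, and using the virtual classes of Oh and Thomas
\cite{OT}. The wall-crossing formula is derived in Section \ref{s3} from
a master space \cite{Tha}. Theorems \ref{sharp} and \ref{proj} are proven
in Section \ref{s5}, which depends only on Section \ref{s1}.

\subsection{Other directions}
We do not treat relative conditions or the capped vertex of \cite{PP}.
Our results suggest that rationality should hold for a projective orbifold $X$
provided the generic stabilizer of every curve in $X$ acts trivially on
$K_X$. We do not prove this. We also do not know whether the descendent
series of an arbitrary local orbicurve are algebraic.

\section{Stable pairs on local orbicurves}\label{s1}

\subsection{Bundles}\label{bundles}
Let $\omega$ be the canonical bundle of $\cC$, and let
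$$D=\det N,\qquad \Lambda=1-N+D\in K_T(\cC).$$
We have $\Lambda=\Lambda^*D$. Let $L$ be the pull-back of $\OO(p)$ from
the coarse curve. For a family $V$ of bundles on $\cC$, with projection
$\pi$ to the base,
\begin{equation}\label{twist}
R\pi_*(V\otimes L^m)=R\pi_*V+m\,V_p^\Gamma
\end{equation}
in $K$-theory. Degrees are normalized by $\deg L=1$. They lie in
$\frac1e\Z$ for a fixed integer $e>0$.

We use two standard facts. First, bundles on $\cC$ have
Harder--Narasimhan filtrations, and tensor products of semistable bundles
are semistable (pull back to a finite cover by a nonsingular curve).
Second, bundles of bounded rank with all Harder--Narasimhan slopes in a
bounded interval form a bounded family. They have finitely many
numerical classes, and their moduli stack is the quotient of a
quasi-projective scheme by a linearized action of a general linear group
\cite{OS,Nir}.

\subsection{ADHM data}
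An {\em ADHM datum} is a bundle $E$ on $\cC$ with maps
$$B:E\to E\otimes N,\qquad I:\OO\to E,\qquad J:E\to D$$
satisfying $B\wedge B+IJ=0$. It is {\em cyclic} if the image of $I$
generates $E$ under $B$ over the generic point of $\cC$.

\begin{lem}\label{adhm}
The scheme $P_\alpha$ is the moduli space of cyclic ADHM data of class
$\alpha$. In terms of the universal bundle $\EE$, its virtual tangent
class is
\begin{equation}\label{tan}
R\pi_*\big(\EE+\EE^*D-\EE^*\EE\,\Lambda\big).
\end{equation}
\end{lem}

\begin{proof}
Since $X\to\cC$ is affine, stable pairs are the same as cyclic data with
$J=0$. Wherever $I$ generates, the fiber of an ADHM datum lies in the
ADHM model of the Hilbert scheme of $\C^2$. The latter is nonsingular,
and $J$ vanishes on it \cite[Chapter 2]{Nak}. In a family of cyclic data,
this open set is dense in every fiber. Hence $J=0$ identically.

The virtual tangent class is $\chi(\OO,\FF)+\chi(\FF,\OO)-\chi(\FF,\FF)$.
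Serre duality on $X$ and $\cC$ turns the second term into
$R\pi_*(\EE^*D)$. The Koszul resolution of $\FF$ by the pull-backs of
$\EE\otimes\wedge^iN^*$ computes the third.
\end{proof}

A cyclic $E$ of rank $d$ is generically a quotient of
$\bigoplus_{j<d}\Sym^jN^*$, so its slopes are bounded below. Therefore
$\ZZ_\beta(\tau)$ has only finitely many terms below any given degree.

\subsection{Descendents}\label{desc}
The Koszul resolution also gives
\begin{equation}\label{chern}
\ch_k(\gamma)=\int_{I\cC}\frac{\tch_k(\EE\,\Lambda^*)\cdot\gamma}{e(N^{inv})},
\end{equation}
where $N^{inv}$ is the bundle $IX\to I\cC$. We use \eqref{chern} to
define descendents for any family of bundles on $\cC$. Since
$\EE^*D\Lambda^*=(\EE\Lambda^*)^*$, the substitution $\EE\mapsto\EE^*D$
takes $\tau$ to $\tau^\vee$.

\section{Flagged objects}\label{s2}

\subsection{Definitions}
Fix $d=\dim\beta$. An {\em object} $x$ consists of a bundle $E$ on $\cC$,
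a vector space $W$ of dimension 0 or 1, and the following data.
\begin{enumerate}
\item[(i)] Maps $B:E\to E\otimes N$, $\phi:E\to E\otimes\omega\otimes D^*$,
$I:W\otimes\OO\to E$, and $J:E\to W\otimes D$ satisfying
\begin{equation}\label{eqs}
B\wedge B+IJ=0,\qquad[\phi,B]=0,\qquad\phi I=0,\qquad J\phi=0.
\end{equation}
\item[(ii)] A filtration $0=V_0\subset V_1\subset\dots\subset V_d=E_p$ by
vector subspaces, not required to be $\Gamma$-invariant, whose quotients
$\ell_i=V_i/V_{i-1}$ have dimension at most 1.
\end{enumerate}
The object is {\em framed} if $W=\C$ and {\em unframed} if $W=0$. Its
{\em class} is $c=(\alpha,A)$, where $\alpha=[E]$ and
$A=\{i:\ell_i\ne0\}$ is the {\em index set}.

Morphisms are maps on $E$ and $W$ compatible with (i) and (ii). A
{\em subobject} is an invariant pair of a subbundle of $E$ and a
subspace of $W$. Subobjects and quotients carry the induced filtrations,
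so the index set of $x$ is the disjoint union of those of $y\subset x$
and $x/y$. Classes with disjoint index sets are added accordingly.

An object is {\em nilpotent} if all composites of $d+1$ of the maps
$B,\phi,I,J$ vanish. For reasons of rank, it suffices that all long
enough composites vanish.

\begin{lem}\label{nil}
An object fixed by $T$ up to isomorphism is nilpotent.
\end{lem}

\begin{proof}
A finite cover of the scalars in $T$ acts on the object. We obtain a
$\Q$-grading for which $I,B,J,\phi$ have degrees $0,1,2,-2$. Long words in
$I,B,J$ then vanish, as do high powers of $\phi$. By \eqref{eqs}, $\phi$
(extended by zero on $W$) commutes with the other three maps.
\end{proof}

\subsection{Stability}
Choose real numbers $\frac1{de}>a_1>\dots>a_d>0$ with $1,a_1,\dots,a_d$
linearly independent over $\Q$. For $c=(\alpha,A)$, let
$$\pdeg c=\deg\alpha+\sum_{i\in A}a_i,\qquad
\mu(c)=\frac{\pdeg c}{|A|}\quad(A\ne\emptyset).$$
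The slopes $\mu(c)$ form a discrete set of irrational numbers. By the
choice of the $a_i$, {\em the slope determines the index set}.

\begin{lem}\label{strict}
If a morphism $y\to y'$ is bijective on $W$ and generically bijective on
$E$, then $\pdeg y\le\pdeg y'$. Equality holds only for isomorphisms.
\end{lem}

\begin{proof}
If the map of bundles is not an isomorphism, the degree increases by at
least $\frac1e>\sum a_i$. Otherwise $V_i\subset V_i'$ for all $i$, and we use
$\sum_{i\in A}a_i=\sum_i(a_i-a_{i+1})\dim V_i$ with $a_{d+1}=0$.
\end{proof}

Let $u\in\mathbb R$, and let $x$ be either framed, or unframed of slope $u$.
Define an additive function, vanishing on $x$, by
$$\zeta(y)=\pdeg y-u\rk y-(\pdeg x-u\rk x)\dim W_y .$$
We call $x$ {\em $u$-semistable} if $\zeta(y)\le0$ for all
subobjects $0\ne y\ne x$, and {\em stable} if the inequalities are
strict. Both conditions are open, by properness of Quot schemes and
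semicontinuity of $\pdeg$.

A semistable unframed object is stable, since a proper subobject has a
different index set. A framed object is $u$-semistable exactly when its
unframed subobjects have slope $\le u$ and its unframed quotients have
slope $\ge u$. The {\em walls} for $c=(\alpha,A)$ are the slopes of the
classes with nonempty index set contained in $A$. Away from the walls,
semistability implies stability and is locally constant in $u$. The
value $u=0$ is never a wall.

Consider a morphism $x\to x'$ of objects which are semistable for the same
$\zeta$. Let $y$ be the coimage and $y'$ the saturated image. Then
$0\le\zeta(y)\le\zeta(y')\le0$, so Lemma \ref{strict} gives
\begin{equation}\label{image}
y\cong y',\qquad\zeta(y)=0.
\end{equation}
In particular, a nonzero morphism between stable objects is an
isomorphism, and endomorphisms of stable objects are scalar.

\subsection{Moduli spaces}
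For $u$ not a wall for $c$, let $M_c(u)$ be the moduli stack of $u$-stable
framed objects of class $c$. Here isomorphisms are the identity on $W$. Let
$S_c$ be the moduli stack of stable unframed objects of class $c$
equipped with a trivialization of $\ell_{\min A}$. Neither has nontrivial
stabilizers, so both are algebraic spaces.

\begin{lem}\label{bdd}
For $u$ in a bounded interval, the $u$-semistable objects (framed, or
unframed of slope $u$) form a bounded family. In particular, they have
finitely many classes.
\end{lem}

\begin{proof}
There is a constant $b$, depending only on $\cC$ and $N$, such that a
step of the Harder--Narasimhan filtration of $E$ is preserved by $B$ and
$\phi$ whenever the slope drops there by more than $b$. Let $E'$ be the
first such step, or $E$ if there is none. The slopes of $E'$ are at least
$\mu_{\max}(E)-db$. If $\mu_{\max}(E)$ is large, then $J$ kills $E'$, and
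$E'$ is a destabilizing unframed subobject. Dually, $\mu_{\min}(E)$ is
bounded below. Now apply Section \ref{bundles}.
\end{proof}

\begin{prop}\label{proper}
The spaces $M_c(u)$ and $S_c$ are separated and of finite type. Their
nilpotent loci are proper.
\end{prop}

\begin{proof}
We check the valuative criteria. Let $R$ be a complete discrete valuation
ring with uniformizer $\varpi$, fraction field $K$, and algebraically
closed residue field. Given two stable models of an object $x_K$, some power
$\varpi^k$ maps the first to the second with nonzero reduction. By
\eqref{image}, this map is an isomorphism. The trivialization of $W$ or of
$\ell_{\min A}$ forces $k=0$.

Now let $x_K$ be stable and nilpotent. We first construct some model.
Take a coherent lattice in $E_K$ and close it under $B$ and $\phi$, which
takes finitely many steps. Choose $W_R$ so that $W_R\otimes D$ contains
its image under $J$. Add the subsheaf generated by $I(W_R)$, which $J$
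kills by nilpotence since $\dim W\le1$. The double dual is a bundle on
$\cC_R$ preserved by all the maps. The filtration extends by saturation.

Next, we run Langton's algorithm \cite{Lan}. Lemma \ref{strict} implies
$$\zeta(y\cap y')+\zeta\big((y+y')^{sat}\big)\ge\zeta(y)+\zeta(y'),$$
so the special fiber $x_0$ has a largest subobject $y$ maximizing $\zeta$.
If $\zeta(y)>0$, replace $x_R$ by the kernel of $x_R\to x_0/y$. The new
special fiber contains $x_0/y$ with quotient $y$, compatibly with the
filtrations. As $\zeta$ is negative on the nonzero subobjects of $x_0/y$,
the maximum of $\zeta$ does not increase. If the maximum is unchanged, the
new $y$ maps isomorphically onto a subobject of the old one, by Lemma
\ref{strict}.

The values of $\zeta$ are discrete. Hence, if the process never stops, the
successive subobjects $y$ are isomorphic from some stage $x_R$ on. The
quotient of $x_R$ by its $n^{th}$ modification is then flat over
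$R/\varpi^n$, as are the graded pieces of its filtration, and reduces to
$x_0/y$. Grothendieck's existence theorem yields a quotient of $x_K$ with
$\zeta<0$, a contradiction. So the process stops at a stable model. Rescaling by a
power of $\varpi$ extends the trivialization.
\end{proof}

\section{Wall-crossing}\label{s3}

\subsection{Virtual classes}
Let $\mathfrak X$ be a derived Artin stack, locally of finite presentation,
with a torus action and tangent complex $\TT$. The points of the shifted
cotangent stack $T^*[-2]\mathfrak X$ are pairs $(x,\phi)$ with
$\phi\in H^2(\TT_x)^*$. This stack has an invariant $(-2)$-shifted symplectic
form \cite{Cal}, and its tangent complex is an extension of $\TT$ by the
isotropic complex $\TT^\vee[-2]$. Such an extension has a canonical
orientation. We use the convention which is multiplicative in direct sums
and gives $\sqrt e(V\oplus V^*)=e(V)$ when $\TT=V[-1]$.

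Let $M$ be an invariant open substack of the classical truncation of
$T^*[-2]\mathfrak X$. Assume $M$ is a separated algebraic space and is the
quotient of a quasi-projective scheme by a linearized action of a general
linear group, compatibly with the torus. Then $M$ has the equivariant
resolution property. We require the following results of Oh and Thomas
\cite{OT}, extended beyond quasi-projective schemes in
\cite[Appendix A]{Park}.
\begin{enumerate}
\item[(V1)] There is an equivariant virtual class $[M]^{vir}$ of dimension
$\rk\TT$, compatible with products.
\item[(V2)] If $H^2(\TT)$ vanishes along $M$, then $M$ is open in the
truncation of $\mathfrak X$, and $[M]^{vir}$ is the Behrend--Fantechi class
of $\TT$ (see \cite[Section 8]{OT}).
\item[(V3)] The localization formula \cite[Theorem 7.1]{OT} holds: a fixed
locus $Z$ contributes $[Z]^{vir}/\sqrt e(N^{vir})$.
\end{enumerate}
For tori of higher rank, (V3) is applied to general 1-parameter subgroups.

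In our applications, $Z$ will be open in the truncation of
$T^*[-2]\mathfrak Y$ for a map $\mathfrak Y\to\mathfrak X$ identifying
$\TT_{\mathfrak Y}$ with the fixed part of $\TT$. By multiplicativity of the
orientation, $[Z]^{vir}$ is then the class (V1) of $\mathfrak Y$, and
$$\sqrt e(N^{vir})=e(\TT^{mov}).$$
Indeed, the two sides are invertible and have the same square, and our
convention makes the signs agree at every point.

\subsection{Integrals}
Let $\mathfrak B_c$ be the nonsingular stack of bundles with a filtration
at $p$, of class $c$. Let $\mathfrak M_c\to\mathfrak B_c$ be the derived zero
locus of $B\wedge B+IJ$ in the derived stack of sections $(B,I,J)$. Its
tangent class is
\begin{equation}\label{TT}
\sT(\EE)=R\pi_*\big(\EE+\EE^*D-\EE^*\EE\,\Lambda\big)+\sum_{i<j}\ell_i^*\ell_j .
\end{equation}
The space $H^2(\TT)$ is the cokernel of the linearized equation
$$H^1\big(E^*EN\oplus E\oplus E^*D\big)\to H^1(E^*ED).$$
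By Serre duality, its dual consists of the maps $\phi$ satisfying the last
three equations of \eqref{eqs}. Hence $M_c(u)$ is open in the truncation of
$T^*[-2]\mathfrak M_c$. In the same way, $S_c$ is obtained from the derived
stack $\mathfrak S_c$ defined by omitting $I,J$ and trivializing
$\ell_{\min A}$.

By Section \ref{bundles} and Lemma \ref{bdd}, (V1) applies to both spaces.
Their $T$-fixed loci are proper by Lemma \ref{nil} and Proposition
\ref{proper}. We may therefore integrate any
$\sigma\in H^*(\mathfrak B_c)\otimes\kk$ over them. All integrals in Sections
\ref{s3} and \ref{s4} are against virtual classes.

\begin{lem}\label{ends}
Let $c=(\alpha,\{1,\dots,d\})$, and let
\begin{equation}\label{sigma}
\sigma=\frac{\tau}{d!}\prod_{i<j}c_1(\ell_i^*\ell_j).
\end{equation}
Then $\int_{M_c(u)}\sigma$ equals $\int_{P_\alpha}\tau$ for $u\gg0$, and equals
$\int_{P_{\alpha^\vee}}\tau^\vee$ for $u\ll0$.
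\end{lem}

\begin{proof}
Let $E'$ be the saturation of the subsheaf generated by $I$ under $B$. Its
degree is bounded below, and $\phi$ kills it. So $E/E'$ is an unframed
quotient whose slope is bounded above in terms of $\alpha$. For $u\gg0$,
stability therefore implies cyclicity. Conversely, cyclic objects of class
$c$ are bounded and have no unframed quotients, so they are stable for
$u\gg0$.

For a cyclic datum, \eqref{eqs} forces $\phi=0$. Thus (V2) applies, and
$M_c(u)$ is the flag bundle of $\EE_p$ over $P_\alpha$. A Behrend--Fantechi
class on a quasi-projective scheme depends only on the scheme and the
virtual tangent class \cite{Sie}. Comparing \eqref{tan} and \eqref{TT}, we
see $[M_c(u)]^{vir}$ is the pull-back of $[P_\alpha]^{vir}$. The product in
\eqref{sigma} integrates to $d!$ on the fibers.

The map $(E,B,I,J)\mapsto(E^*D,B^t,J^t,-I^t)$ is a $T$-equivariant
automorphism of the derived stack of ADHM data. It exchanges unframed
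subobjects with unframed quotients, and reverses slopes up to a bounded
amount. The case $u\ll0$ follows by the same argument and Section \ref{desc}.
\end{proof}

\subsection{The master space}
Let $u$ be a wall for $c$, and let $A''$ be the index set determined by $u$.
Write $\ell=\ell_{\min A''}$, and let $M_\pm$ be the moduli spaces just above
and below $u$. Among the $u$-semistable objects, $M_+$ consists of those with
no unframed quotient of slope $u$, and $M_-$ of those with no unframed
subobject of slope $u$.

Let $\MM$ be the stack of $u$-semistable framed objects $x$ of class $c$ with a
point $[\xi:\eta]\in\PP(\ell\oplus\C)$, subject to the open conditions
$$\xi=0\ \Rightarrow\ x\in M_+,\qquad\qquad\eta=0\ \Rightarrow\ x\in M_- .$$
An additional $\C^*$ acts by scaling $\eta$. We write $z$ for both its
standard character and the first Chern class of that character.

\begin{lem}\label{master}
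$\MM$ is a separated algebraic space with proper nilpotent locus, and
$$\MM^{\C^*}=M_+\sqcup M_-\sqcup
\coprod_{c'+c''=c,\ \mu(c'')=u}M_{c'}(u)\times S_{c''}.$$
On the last components, the universal bundle is $\EE'\oplus z\EE''$.
\end{lem}

Since the index set of $c'$ is disjoint from $A''$, $u$ is not a wall for $c'$.

\begin{proof}
Let $f\ne1$ be an automorphism of a semistable $x$ fixing $W$. By
\eqref{image}, the image $x''$ of $f-1$ is unframed and stable of slope $u$,
so it has index set $A''$. The kernel $x'$ has the complementary index set
and hence cannot contain $x''$. The composite $x''\to x\to x''$ is thus
nonzero, and $x=x'\oplus x''$. The automorphism group is the $\C^*$ scaling
$x''$, which acts on $\ell$ with weight 1. For such $x$, we have
$\xi\eta\ne0$. So $\MM$ has trivial stabilizers. A point with $\xi\eta\neq0$ is
$\C^*$-fixed exactly when $x$ splits in this way. The weight decomposition
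gives the splitting in families, and $\xi/\eta$ trivializes $z^{-1}\ell$. The
description of the fixed locus follows.

By Proposition \ref{proper}, the valuative criteria need only be checked for
$K$-points with $\eta=1$ and $\xi\ne0$. For a semistable model $x_R$ with
$W_R=R$, let $v$ be the valuation of $\xi$ with respect to the lattice
$\ell_R$. The model gives an $R$-point of $\MM$ if and only if
$$v=0,\qquad\text{or}\quad v>0\text{ and }x_0\in M_+,\qquad
\text{or}\quad v<0\text{ and }x_0\in M_-.$$

If $x_K$ is nilpotent, the proof of Proposition \ref{proper} provides a
semistable model. If $v>0$ and $x_0$ has an unframed quotient $x''$ of slope
$u$, replace $x_R$ by $\ker(x_R\to x'')$. The model remains semistable and
$\ell_R$ becomes $\varpi\ell_R$, so $v$ drops by 1. If $v<0$ and $x_0$ has an
unframed subobject $x''$ of slope $u$, then
$\varpi^{-1}\ker(x_R\to x_0/x'')$ raises $v$ by 1. After finitely many steps,
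we reach an $R$-point.

Suppose $x_R\neq x'_R$ give two $R$-points with the same generic fiber. After
possibly exchanging them, the least $k$ with $\varpi^kE_R\subset E'_R$ is
positive. The reduction of $\varpi^k$ is a nonzero morphism $x_0\to x'_0$
killing $W$. By \eqref{image}, its image is unframed of slope $u$. Hence
$x_0\notin M_+$ and $x'_0\notin M_-$, so $v\le0\le v'$. The morphism is also
bijective on $\ell$, so $v'=v-k$. This is a contradiction.
\end{proof}

\subsection{The formula}
Let $[z^{-1}]$ denote the coefficient of $z^{-1}$ in the expansion at
$z=\infty$.

\begin{prop}\label{wc}
For $\sigma\in H^*(\mathfrak B_c)\otimes\kk$,
$$\int_{M_+}\sigma-\int_{M_-}\sigma=
\sum_{\substack{c'+c''=c\\ \mu(c'')=u}}[z^{-1}]\int_{M_{c'}(u)\times S_{c''}}
\frac{\sigma(\EE'\oplus z\EE'')}{e\big(\sT(\EE'\oplus z\EE'')^{mov}\big)},$$
where the moving part is taken with respect to $z$.
\end{prop}

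\begin{proof}
The space $\MM$ is open in the truncation of the shifted cotangent stack of
the $\PP^1$-bundle $\PP(\ell\oplus\OO)$ over $\mathfrak M_c$. So it has a
$T\times\C^*$-equivariant virtual class.

By Lemma \ref{nil}, the stabilizer in $T\times\C^*$ of a point which is not
nilpotent does not surject onto $T$. The equivariant Chow group of the
complement of the nilpotent locus is therefore torsion over $H_T^*(\bullet)$.
After tensoring with $\kk$, and without inverting anything involving $z$, the
virtual class is pushed forward from the proper nilpotent locus. Hence
$$\int_\MM\sigma\in\kk[z],\qquad[z^{-1}]\int_\MM\sigma=0 .$$

We now apply (V3) and Lemma \ref{master}. On $M_\pm$, the fixed part of the
tangent complex is that of $\mathfrak M_c$, and the moving part is a line with
first Chern class $\mp(z-c_1(\ell))$. These loci contribute
$\mp\int_{M_\pm}\sigma$ to the coefficient of $z^{-1}$. On the other
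components, the direct sum map identifies the fixed part with the tangent
complex of $\mathfrak M_{c'}\times\mathfrak S_{c''}$. Here the tangent line of
$\PP^1$ accounts for the trivialization of $\ell$. These components give the
right side of the formula.
\end{proof}

\section{Rationality}\label{s4}

\subsection{Chains of walls}
Let $\sigma$ be given by \eqref{sigma}. Consider classes $c_0,\dots,c_k$
whose index sets partition $\{1,\dots,d\}$ and whose fibers
$\beta_0,\dots,\beta_k$ at $p$ sum to $\beta$. Only $c_0$ may have rank 0. Let
$\EE=\EE_0\oplus z_1\EE_1\oplus\dots\oplus z_k\EE_k$, and define
$$\sR(c_0,\dots,c_k)=[z_k^{-1}]\cdots[z_1^{-1}]
\int_{M_{c_0}(0)\times S_{c_1}\times\dots\times S_{c_k}}
\frac{\sigma(\EE)}{e\big(\sT(\EE)^{mov}\big)} .$$
The expansion is in the region $z_1\gg\dots\gg z_k\gg1$. The definition
places no condition on the slopes of the $c_i$.

Apply Proposition \ref{wc} at each wall between $0$ and $u\gg0$. After
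integration over $S_{c''}$, each term is an integral over $M_{c'}(\mu(c''))$
of a class from $\mathfrak B_{c'}$. We treat it in the same way. As the rank
drops at every step, the process ends. Lemma \ref{ends} then yields
\begin{equation}\label{plus}
\ZZ_\beta(\tau)=\sum_{k\ge0}\ \sum_{\mu(c_1)>\dots>\mu(c_k)>0}
\sR(c_0,\dots,c_k)\,q^{\alpha_0+\dots+\alpha_k}.
\end{equation}
Crossing the negative walls instead, we find
\begin{equation}\label{minus}
\sum_{\alpha\in\beta}q^\alpha\int_{P_{\alpha^\vee}}\tau^\vee=
\sum_{k\ge0}(-1)^k\!\!\sum_{\mu(c_1)<\dots<\mu(c_k)<0}\!\!
\sR(c_0,\dots,c_k)\,q^{\alpha_0+\dots+\alpha_k}.
\end{equation}

\subsection{Twisting}
Fix a trivialization of $L_p$. Tensoring by $L^m$ takes $c$ to a class $c(m)$
of slope $\mu(c)+m$. It identifies $S_c$ with $S_{c(m)}$, preserving
virtual classes. The next result is where the hypothesis on $\Gamma$ enters.

\begin{lem}\label{poly}
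Suppose $\Gamma$ acts trivially on $D_p$. Let $\nu_i=\beta_1+\dots+\beta_i$ and
$m_i=n_i+\dots+n_k$. There is a polynomial $f$ over $\kk$ such that
$$\sR\big(c_0,c_1(m_1),\dots,c_k(m_k)\big)=f(n_1,\dots,n_k)\prod_{i=1}^k\epsilon(\nu_i)^{n_i}$$
for all $n\in\Z^k$.
\end{lem}

\begin{proof}
We keep the domain of integration fixed and replace $\EE_i$ by
$\EE_i\otimes L^{m_i}$. Since $\tch(L^m)=1+m\,c_1(L)$, the numerator is
polynomial in the $m_i$ and the $z_i$.

Set $m_0=0$ and $z_0=1$, and define
$$U_i=z_i(\EE_i)_p^\Gamma,\qquad
U_{ij}=-z_iz_j^{-1}\big(\EE_j^*\EE_i\Lambda\big)_p^\Gamma .$$
As $D_p$ is $\Gamma$-trivial, multiplication by $D_p$ commutes with taking
invariants. By \eqref{twist} and $\Lambda=\Lambda^*D$, the class
$\sT(\EE)^{mov}$ changes by
$$\sum_{i\ge1}m_i\,(U_i-U_i^*D_p)+\sum_{i>j\ge0}(m_i-m_j)(U_{ij}-U_{ij}^*D_p).$$
Let $U$ be one of the $U_i$ or $U_{ij}$, and let $z_l$ be the dominant
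variable occurring in $U$. Then $U$ and $U^*D_p$ have equal ranks and opposite
weights in $z_l$, so
$$\frac{e(U^*D_p)}{e(U)}=(-1)^{\rk U}\big(1+O(z_l^{-1})\big).$$
The coefficients of this series in $z_l^{-1}$ are polynomial in the later
variables. By the binomial theorem, every coefficient of
$(1+O(z_l^{-1}))^m$ is a polynomial in $m\in\Z$. Up to the signs, the integrand
is therefore a single iterated Laurent series with coefficients polynomial
in $m_1,\dots,m_k$.

Raising $n_l$ by 1 raises $m_1,\dots,m_l$ by 1. We have
$\rk U_i=\dim\beta_i^\Gamma$ and
$$\rk U_{ij}\equiv\dim\Hom_\Gamma(\beta_j,\beta_i\otimes N_p)\pmod 2.$$
The latter dimension is symmetric in $i,j$, since $N_p$ is self-dual. So the
sign is multiplied by $\epsilon(\nu_l)$.
\end{proof}

\subsection{Proof of Theorem \ref{rat}}
Every unframed class is uniquely $c(m)$ with $0<\mu(c)<1$. By Lemma
\ref{bdd}, only finitely many tuples $(c_0,\dots,c_k)$ with
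$0<\mu(c_i)<1$ for $i\ge1$ have nonempty moduli spaces. Fix one, and set
$\mu(c_{k+1})=m_{k+1}=0$. Consecutive slopes are distinct. Let $b_i=0$ if
$\mu(c_i)>\mu(c_{i+1})$, and $b_i=1$ otherwise. Then
$$\mu(c_i)+m_i>\mu(c_{i+1})+m_{i+1}\quad\Longleftrightarrow\quad n_i\ge b_i .$$
By Lemma \ref{poly}, the twists of our tuple contribute
\begin{equation}\label{cone}
q^{\alpha_0+\dots+\alpha_k}\sum_{n_1\ge b_1,\dots,n_k\ge b_k}f(n)
\prod_{i=1}^k\big(\epsilon(\nu_i)\,q^{\delta(\nu_i)}\big)^{n_i}
\end{equation}
to \eqref{plus}. The sum is rational, with denominator a product of powers of
the factors $1-\epsilon(\nu_i)q^{\delta(\nu_i)}$. \qed

\subsection{Proof of Theorem \ref{fe}}
The contribution of the same tuple to \eqref{minus} is obtained from
\eqref{cone} by summing over $n_i<b_i$ for all $i$ and multiplying by
$(-1)^k$. For any polynomial $g$, the two series
$$\sum_{n\ge b}g(n)y^n\qquad\text{and}\qquad-\sum_{n<b}g(n)y^n$$
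are the expansions of one rational function at $0$ and at $\infty$. Applying
this in each $n_i$, we see \eqref{plus} and \eqref{minus} expand the same
rational function. The substitution $q^\alpha\mapsto q^{\alpha^\vee}$ takes the
left side of \eqref{minus} to $\ZZ_{\beta^*}(\tau^\vee)$. \qed

\section{Irrationality}\label{s5}

\subsection{Overview}\label{over}
Let $\cC=\PP^1\times B\Gamma$, and let $N$ be a faithful 2-dimensional
representation of $\Gamma$. We write $E=\bigoplus_\chi E_\chi\otimes\chi$,
where $\chi$ runs over the irreducible representations and the $E_\chi$ are
bundles on $\PP^1$.

The Chern classes of the $(\EE_\chi)_p$ are polynomials in descendents over $\kk$.
To see this, take $\gamma$ in \eqref{chern} to be the point class of a sector.
There $\tch(\Lambda^*)$ is a nonzero series in the equivariant parameters, so
we can solve for $\tch(\EE)_p$ degree by degree. Orthogonality of characters
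then separates the $\chi$.

Suppose a rational series is, up to a monomial factor, a power series in
independent monomials $v_i$. It is then a quotient of polynomials in the $v_i$
with denominator nonzero at the origin. So it stays rational when each $v_i$ is
replaced by a multiple, possibly zero, of a single variable. We will find
specializations of this kind which are irrational.

\subsection{Proof of Theorem \ref{sharp}}
Choose coprime homogeneous invariants $f,g\in\Sym N^*$ of positive degree. If
$N^\Gamma\ne0$, then $\Gamma$ is cyclic and acts on only one of two
coordinates $x,y$, say $x$. In that case, we take $f=x^{|\Gamma|}$ and $g=y$.
The letters $f,g$ will also denote the corresponding $T$-characters. Let
$$Q=\Sym N^*/(f,g).$$
The socle of $Q$ is spanned by the Jacobian and has character $\rho=fgD$. By
hypothesis, $\rho$ is nontrivial on $\Gamma$.

We take $\beta=Q$. For a stable pair, each $E_\chi$ is generically generated
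by global sections. So $\deg E_\chi\ge0$, with equality only if $E_\chi$ is
trivial. We specialize $q^{\delta(\chi)}=0$ for $\chi\ne\rho$ and
$q^{\delta(\rho)}=v$. The surviving moduli spaces $P_n$ have $\deg E_\rho=n$ and
all other $E_\chi$ trivial.

On $P_n$, we have $\pi_*\EE=\EE_p^\Gamma$. Multiplying the universal section by
$f$ and $g$ gives an invariant section of the bundle
$$G=\EE_p^\Gamma\otimes(f^{-1}\oplus g^{-1}).$$
Its zero scheme parameterizes the pairs for which $\Sym N^*\to E$ factors
through $Q\otimes\OO$. The map $Q\otimes\OO\to E$ is then generically an
isomorphism, and its cokernel is of type $\rho$.

We claim the polar parts of $E$, relative to $Q\otimes\OO$, lie in the socle.
If $N^\Gamma=0$, then $\rho\otimes N^*$ does not contain $\rho$. So $N^*$
kills the cokernel, and the claim follows because
$Q/\rho\to Q\otimes N$ is a split injection. If $N^\Gamma\ne0$, the socle is
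the entire $\rho$-part of $Q$. Hence $E$ is obtained from $Q\otimes\OO$ by
enlarging $\rho\otimes\OO$ to $\rho\otimes\OO(\Delta)$ for an effective divisor
$\Delta$ of degree $n$. The argument holds in families. The zero scheme is
therefore $\PP^n$, and on it
$$\EE=Q+\rho\,(\cD-1),\qquad\cD=\OO_{\PP^1}(n)\boxtimes\OO_{\PP^n}(1).$$

We substitute into \eqref{tan}, using $Q\Lambda^*=(1-f)(1-g)$. The terms
involving $Q$ alone give the invariant part of the tangent space of the
Hilbert scheme at $(f,g)$, which is $G$. The terms linear in $\rho(\cD-1)$ have
no invariants. What remains is the push-forward along $\PP^1$ of
$$(\cD^{-1}-1)(f^{-1}+g^{-1}-1)+(\cD+\cD^{-1}-2)(1-N^\Gamma).$$
Here $N^\Gamma$ is $0$ or $g^{-1}$, and
$$R\pi_*(\cD-1)=T_{\PP^n},\qquad R\pi_*(1-\cD^{-1})=1+(n-1)\OO(-1).$$
As the zero scheme is nonsingular, $e(G)\cap[P_n]^{vir}$ is the push-forward
of the Euler class of an obstruction bundle on $\PP^n$. Let $h$ be the
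hyperplane class, and let $a,b\ne0$ be the weights of $f^{-1},g^{-1}$. By the
above calculation, the Euler class is
$$ab\,(a-h)^{n-1}(b-h)^{n-1}\qquad\text{or}\qquad
\frac ab\,(a-h)^{n-1}(b+h)^{n+1}$$
in the two cases. Both have the form $\psi(h)w(h)^n$, where $\psi(0)=1$ and $w$
is a quadratic polynomial with $w(0)\ne0$.

By Section \ref{over}, $e(G)$ and $h$ are given by descendents independent of
$n$. Let $H(v)$ be the power series solving $H=v\,w(H)$. Lagrange inversion gives
$$\sum_{n\geq 0}v^n\int_{[P_n]^{vir}}e(G)\,h^k=\frac{H^k\,\psi(H)}{1-v\,w'(H)}.$$
If the series for $k=0$ and $k=1$ were both rational, their ratio $H$ would be
rational. Then $v=H/w(H)$ would be a rational function of even degree, which is
absurd. \qed

\subsection{Proof of Theorem \ref{proj}}
Let $x,y$ be the affine coordinates of weights $1,3$ at a fixed point $o\in\PP^2$.
Let $\beta$ be the class of $\PP^1\times\{x^4=y=0\}$.

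A sheaf of class $\beta$ is supported on lines $\PP^1\times\{pt\}$ with total
multiplicity $4<5$, hence on the three fixed lines. The Euler pairing with
skyscraper sheaves determines its fiber representation at each fixed point up
to multiples of the regular representation. So the support is
$\PP^1\times\{o\}$, and Lemma \ref{adhm} applies. We have $E_4=0$ and four line
bundles $E_0,E_1,E_2,E_3$ on $\PP^1$. Their degrees are numerical invariants,
which we write as
$$m_0,\qquad m_0+m_1,\qquad m_0+m_1+m_2,\qquad m_0+n.$$
The components of $B$ are $x_{01},x_{12},x_{23},y_{03},y_{20},y_{31}$, where the
subscript $ij$ indicates a map $E_i\to E_j$. Since $E_2$ must be generated,
$x_{01}$ and $x_{12}$ are nonzero. So $m_0,m_1,m_2\ge0$. The commutation
relations are then equivalent to $y_{20}=y_{31}=0$, also in families.

Write $[ij]=R\pi_*(\EE_i^*\EE_j)$. The class \eqref{tan} is
\begin{multline*}
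R\pi_*(\EE_0+\EE_1^*)+[01]+[12]+[23]+[03]+[20]+[31]\\
-[10]-[21]-[32]-4,
\end{multline*}
of rank $2n+1-m_1-m_2$. Only the classes with $m_1+m_2=2n+1$ contribute to
$\ZZ_\beta(1)$. Up to a monomial, $\ZZ_\beta(1)$ is thus a power series in four
variables recording $m_0,m_1,m_2,n$. We specialize them to $0,v,-v,v$.

For these classes, $E_2^*E_3$ has degree $-n-1$, so $x_{23}=0$ and
$y_{03}\ne0$. The zero divisors of $x_{01},x_{12},y_{03}$ identify the moduli
space with
$$\PP^{m_1}\times\PP^{m_2}\times\PP^n .$$
The obstruction bundle has class
$$R^1\pi_*(\EE_2^*\EE_3)+\pi_*\big(\EE_2^*\otimes\EE_1/\EE_0\big)
+\pi_*\big(\EE_3^*\otimes\EE_2/\EE_1\big),$$
a sum of bundles of ranks $n,m_1,m_2$. Let $a,b,s$ be the hyperplane classes
of the three factors, and let $t=s-a-b$. The three Euler classes are
$$t^n,\qquad(-1)^{m_1}\sum_{i\le m_1}\binom{2n}ia^ib^{m_1-i},\qquad
(-1)^{m_2}\sum_{j\le m_2}\binom{m_2-n-2}jb^jt^{m_2-j}.$$
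We need the coefficient of $a^{m_1}b^{m_2}s^n$ in their product. Expanding in
$a\ll b\ll s$, we may drop the bound on $j$ and then the bound on $i$ without
changing that coefficient. After setting $s=1$, the invariant is
$-C(m_1,m_2)$, where
$$C(m_1,m_2)=[a^{m_1}b^{2m_2-1}]\ (a+b)^{2n}(1-a)^{m_2-n-2}(1-a-b)^{2n+2}.$$
View $C$ as a residue on the torus $|a|\ll|b|\ll1$ and substitute
$$a=\frac{r_1r_2}{1-r_1+r_1r_2},\qquad b=\frac{(1-r_1)r_2}{1-r_1+r_1r_2}.$$
Since $a/b$ and $b$ are unit multiples of $r_1$ and $r_2$, we obtain
\begin{align*}
C(m_1,m_2)&=[r_1^{m_1}r_2^{m_2}]\
\frac{(1-r_2)^{2n+2}}{(1-r_1)^{m_2}}\Big(1+\frac{r_1r_2}{1-r_1}\Big)^{-n-1}\\
&=(-1)^{m_2}\sum_{j\ge0}\binom{n+j}j\binom{2n}{m_1-j}\binom{2n+2}{m_2-j}.
\end{align*}
Vandermonde's identity, followed by the substitution $w=r/(1-r)$, gives
\begin{align*}
\sum_{m_1+m_2=2n+1}(-1)^{m_2}C(m_1,m_2)
&=[w^{2n+1}]\ \frac{(1+w)^{4n+2}}{(1-w^2)^{n+1}}\\
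&=[r^{2n+1}]\ (1-2r)^{-n-1}.
\end{align*}
The specialization of $\ZZ_\beta(1)$ is therefore
$$-\sum_{n\ge0}2^{2n+1}\binom{3n+1}{n}v^{3n+1}.$$
By Stirling's formula, the $n^{th}$ coefficient is asymptotic to a nonzero
multiple of $27^n/\sqrt n$. No linear recurrence sequence has such growth, so
the series is irrational. \qed

\end{document}
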